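\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\usepackage{algorithmic,algorithm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\reals}{\mathbb R}
\newcommand{\ones}{\mathbf 1}
\newcommand{\idm}{\mathbf I}
\newcommand{\Rk}{\mathcal R_k}
\newcommand{\xe}{x_{\mathrm{extr}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\diag}{diag}

\title{The Exact Rate of Nonlinear Acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Acceleration, extrapolation, lower bounds, Chebyshev polynomials.}

\begin{document}

\begin{abstract}
We determine how accurately the minimizer of a smooth, strongly convex function can be extrapolated from the iterates of the gradient method. Our upper and lower bounds cover every number of iterations, every initial distance and every order of smoothness, and the lower bounds apply to all extrapolation schemes. For functions with a Lipschitz continuous Hessian, the best scheme multiplies the convergence exponent by a factor that tends to $\sqrt3$ as the condition number grows, and the Chebyshev rate requires an exponentially accurate starting point. A reweighted form of regularized nonlinear acceleration is optimal in this setting. For gradients of H\"older order $q$ the factor is $\sqrt{2q-1}$, and for infinitely differentiable functions the Chebyshev rate is reached from any starting point.
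\end{abstract}

\maketitle

\section{Introduction}
Consider the unconstrained problem
\[
\min_{x\in\mathcal H} f(x)
\]
over a Euclidean or real Hilbert space $\mathcal H$, where $\mu\idm\preceq\nabla^2f\preceq L\idm$ and $0<\mu<L$. The gradient method solves it through the fixed-point iteration
\begin{equation}\label{eq:fpi}
x_{j+1}=g(x_j)=x_j-\tfrac1L\nabla f(x_j),\tag{FPI}
\end{equation}
which contracts the distance to the minimizer $x^*$ by the factor $\sigma=1-1/\kappa$, with $\kappa=L/\mu$. An extrapolation scheme leaves this iteration alone. It reads $x_0,\ldots,x_k$ and returns a better estimate of $x^*$. We ask how much better this estimate can be.

For quadratic functions the answer is classical. Chebyshev weights reduce the error by the factor
\begin{equation}\label{eq:cheb}
\frac{2\beta^k}{1+\beta^{2k}},\qquad \beta=\frac{1-\sqrt{1-\sigma}}{1+\sqrt{1-\sigma}},
\end{equation}
and no method does better in high dimension \cite{GV,Nem}. Anderson acceleration \cite{And} reaches the rate $\beta$ without knowing $\mu$, but is unstable on other functions. Scieur, d'Aspremont and Bach \cite{SAB} stabilized it with a Tikhonov penalty, obtaining regularized nonlinear acceleration (RNA). Their Theorem~3.5 bounds the error using the value of a regularized Chebyshev problem, which they compute numerically, together with a stability term and a nonlinearity term. When the Hessian is Lipschitz continuous, this gives $\kappa$ times \eqref{eq:cheb} in the limit $x_0\to x^*$ with $k$ fixed.

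This analysis was later extended to stochastic and multistep methods \cite{SAB17,SOAB}. Barr\'e, Taylor and d'Aspremont \cite{BTA} obtained explicit nonasymptotic rates for a constrained variant, by bounding the associated Chebyshev problem from above and solving it near the ends of its parameter range. For convex functions, Luner and Grimmer \cite{LG} showed that averaging does not help the gradient method, while a simple extrapolation gives a lower order gain. A separate line of work studies Anderson acceleration with the extrapolated points fed back into the iteration \cite{TK,EPRX,LZ,QLS}. To our knowledge, it was not known which rate extrapolation achieves from a fixed starting point, how close to $x^*$ one must start to obtain \eqref{eq:cheb}, or whether another scheme could do much better than RNA.

We answer these questions by computing the minimax error of extrapolation (Theorem~\ref{th:main}). Suppose $\nabla f$ has H\"older order $q>1$, so that $q=2$ is the Lipschitz Hessian setting of \cite{SAB}. At any fixed initial distance, the optimal linear rate is
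\begin{equation}\label{eq:betaq}
\beta_q=\frac{1+\sigma^q-\sqrt{(1-\sigma)(1-\sigma^{2q-1})}}{1+\sigma^q+\sqrt{(1-\sigma)(1-\sigma^{2q-1})}}
=1-\frac{\sqrt{2q-1}}{\kappa}+O_q(\kappa^{-2}).
\end{equation}
It decreases from $\beta_1=\sigma$ to $\beta_\infty=\beta$. Extrapolation thus gains only a factor $\sqrt3$ in the setting of \cite{SAB}, but accelerates $C^\infty$ functions fully and from any starting point. We also find the exponentially small radius within which \eqref{eq:cheb} holds, now without the factor $\kappa$, and the exact exponent at all intermediate distances. For $q\le2$, RNA attains the minimax error up to a polynomial factor, without knowing $\mu$, once each coefficient is penalized according to the size of its residual (Theorem~\ref{th:rna}).

Several ingredients are borrowed. Green's functions and Faber polynomials are the standard tools for semi-iterative methods on linear systems \cite{ENV}, and a similar trade-off between noise and degree governs the extrapolation of analytic functions \cite{DT}. Expanding iterates in products of eigenvalues goes back to Poincar\'e and Carleman. Our lower bound builds on the duality of optimal recovery \cite{MR} and on Nemirovsky's argument for quadratics \cite{Nem}.

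Section~\ref{s:setting} fixes the setting. Section~\ref{s:opt} proves the upper and lower bounds and derives the rates. Section~\ref{s:rna} turns to schemes that do not know the problem parameters.

\section{Convergence Acceleration}\label{s:setting}
Fix $q>1$ and let $n=\lceil q\rceil-1$. We write $\mathcal F_q$ for the class of $C^{n+1}$ functions with $\mu\idm\preceq\nabla^2f\preceq L\idm$ and
\[
\|\nabla^{n+1}f(x)-\nabla^{n+1}f(x')\|\le M\|x-x'\|^{q-n}\qquad\text{for all }x,x'.
\]
Given $d_0>0$ and $k\ge1$, the \emph{minimax error of extrapolation} is
\[
\Rk=\inf_{\mathcal A}\ \sup\ \frac{\|\mathcal A(x_0,\ldots,x_k)-x^*\|}{d_0}.
\]
The supremum is over all spaces $\mathcal H$, all $f\in\mathcal F_q$ and all $x_0$ with $\|x_0-x^*\|\le d_0$. The infimum is over arbitrary maps $\mathcal A$, which may depend on $\mu,L,M,q$ and $d_0$. After rescaling to $L=d_0=1$, the constant $M$ becomes
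\[
\eps=\gamma d_0^{q-1},\qquad\text{where }\gamma=M/L.
\]
Hence $\Rk$ depends only on $k,\kappa,q$ and $\eps$.

The upper bounds of Section~\ref{s:opt} apply to any map $g$ such that, for all $y$,
\begin{equation}\label{eq:H}
\|g(x^*+y)-x^*\|\le\sigma\|y\|,\qquad
\Big\|g(x^*+y)-x^*-Gy-\sum_{m=2}^nA_m[y,\ldots,y]\Big\|\le\gamma\|y\|^q,\tag{H}
\end{equation}
where $G$ is symmetric with $0\preceq G\preceq\sigma\idm$, and each $A_m$ is a bounded symmetric $m$-linear map. By Taylor's formula, \eqref{eq:fpi} satisfies \eqref{eq:H} when $f\in\mathcal F_q$. If $f$ has this smoothness only near $x^*$, then \eqref{eq:H} still holds for some finite $\gamma$, because every term is $O(\|y\|^q)$ away from $y=0$.

We identify a vector of weights $c$ with the polynomial $p(z)=\sum_{j=0}^kc_jz^j$. For a sequence $u=(u_j)$ and a compact set $X\subset\mathbb C$, we write
\[
p\bullet u=\sum_jc_ju_j,\qquad |p|_X=\max_X|p|.
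\]
Let $y_j=x_j-x^*$. If $p(1)=1$, the error of the extrapolated point $\sum_jc_jx_j$ is $p\bullet y$. In the linear case this equals $p(G)y_0$, so it is controlled by $|p|_\Sigma$, where $\Sigma=[0,\sigma]$. The minimum of $|p|_\Sigma$ is \eqref{eq:cheb}, attained by a multiple of $T_k(2z/\sigma-1)$, with $T_k$ the Chebyshev polynomial. In the nonlinear case the following sets take the place of $\Sigma$:
\[
D_\rho=\{z\in\mathbb C:|z|\le\rho\},\qquad K_\rho=\Sigma\cup D_\rho,\qquad K=K_\tau,\qquad \tau=\sigma^q.
\]

\begin{definition}
For $\eps\ge0$, the regularized Chebyshev value is
\[
S(k,\eps)=\min_{p\in\reals_k[z],\ p(1)=1}\ \max\{|p|_\Sigma,\ \eps|p|_K\}.
\]
\end{definition}

This value is nondecreasing in $\eps$, and $S(k,A\eps)\le A\,S(k,\eps)$ for $A\ge1$. Its definition makes sense for all $q\ge0$. We will use the inequalities of Markov and Bernstein: for complex $p$ of degree at most $k$ and $\rho\le\rho'$,
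\begin{equation}\label{eq:MB}
|p'|_\Sigma\le\frac{2k^2}\sigma|p|_\Sigma,\qquad |p'|_{D_\rho}\le\frac k\rho|p|_{D_\rho},\qquad |p|_{D_{\rho'}}\le\Big(\frac{\rho'}\rho\Big)^k|p|_{D_\rho}.
\end{equation}

Throughout, $N$ is any number with
\[
N\ge 4(k+1)\kappa/\sigma,
\]
and $C$ denotes a constant that depends only on $q$ and may change from line to line. Since $N\ge8$, constant factors can be absorbed into $N^C$.

\section{Optimal Nonlinear Acceleration of Convergence}\label{s:opt}
In \S\ref{ss:sens} we bound the error of any linear combination of the iterates by the objective defining $S$, and in \S\ref{ss:cheb} we estimate $S$. We construct hard instances in \S\ref{ss:low}. The results are combined in \S\ref{ss:rate}.

\subsection{Sensitivity Analysis}\label{ss:sens}
The Taylor terms $A_m$ need not be treated as noise. They create geometric sequences whose ratios are products of eigenvalues of $G$, and these products stay in $\Sigma$. A polynomial that is small on $\Sigma$ therefore damps them too.

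To make this precise we complexify $\mathcal H$, which multiplies the norm of an $m$-linear map by at most $2^m$. For $u=(u_0,\ldots,u_k)$, define
\[
\|u\|_X=\inf\Big\{\sum_l\|a_l\|\ :\ u_j=\sum_la_lt_l^j\ \text{ for }0\le j\le k,\ \ t_l\in X\Big\},
\]
where the sums are finite. This norm decreases when $X$ grows. Let $\mathcal J$ be the solution operator of the linear recursion, $(\mathcal Jv)_j=\sum_{i<j}G^{j-1-i}v_i$.

\begin{lemma}\label{l:atoms}
Let $\sigma^q\le\rho\le\sigma$, and let $X$ be $\Sigma$ or $K_\rho$.
\begin{enumerate}
\item[(a)] We have $\|p\bullet u\|\le|p|_X\|u\|_X$ for all $p\in\mathbb C_k[z]$. Conversely, if $\|p\bullet u\|\le B|p|_X$ for all such $p$, then $\|u\|_X\le(k+1)B$.
\item[(b)] If $\|u_j\|\le\rho^j$ for all $j$, then $\|u\|_{K_\rho}\le(k+1)^2$.
\item[(c)] We have $\|\mathcal Jv\|_X\le N^C\|v\|_X$.
\item[(d)] If $A$ is $m$-linear with $m\ge2$ and acts termwise on sequences, then
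\[
\|A[u^1,\ldots,u^m]\|_\Sigma\le\|A\|\prod_i\|u^i\|_\Sigma,\qquad
\|A[u^1,\ldots,u^m]\|_{K_{\sigma\rho}}\le\|A\|\prod_i\|u^i\|_{K_\rho}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first claim follows from $p\bullet u=\sum_lp(t_l)a_l$. For the converse, choose $t_0,\ldots,t_k\in X$ maximizing the modulus of the Vandermonde determinant. Their Lagrange polynomials $p_l$ satisfy $|p_l|_X\le1$. Since $z^j=\sum_lt_l^jp_l(z)$, we get $u_j=\sum_lt_l^j\,(p_l\bullet u)$.

(b) Cauchy's estimate gives $|c_j|\rho^j\le|p|_{K_\rho}$, and we apply (a) with $B=k+1$.

(c) By linearity it suffices to treat $v_i=at^i$ with $t\in X$. Then $p\bullet\mathcal Jv=p[G,t]a$, where $p[s,t]=(p(s)-p(t))/(s-t)$ is the divided difference. By \eqref{eq:MB}, $p$ is Lipschitz with constant $B=2k^2\sigma^{-q}|p|_X$ on $\Sigma$, and also on $D_\rho$ if $X=K_\rho$. When $s\in[\rho,\sigma]$ and $t\in D_\rho$, both $|s-\rho|$ and $|\rho-t|$ are at most $|s-t|$. Hence $|p[s,t]|\le2B$ for all $s\in\Sigma$ and $t\in X$. As $G$ is symmetric, $\|p[G,t]\|\le2B$, and we conclude with (a).

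(d) Expand the product. A product of points of $\Sigma$ lies in $\Sigma$. A product of two or more points of $K_\rho$, one of which is in $D_\rho$, lies in $D_{\sigma\rho}$.
\end{proof}

Each use of (d) shrinks the disk by a factor $\sigma$. We repeat this until we reach the size of the Taylor remainder.

\begin{proposition}\label{p:upper}
Assume \eqref{eq:H}, $\|x_0-x^*\|\le d_0$ and $\eps=\gamma d_0^{q-1}\le1$. Then, for every $p\in\reals_k[z]$,
\[
\|p\bullet y\|\le(1+1/N)\,d_0\,\max\{|p|_\Sigma,\ N^C\eps|p|_K\}.
\]
\end{proposition}
\begin{proof}
Rescale so that $d_0=1$ and $\gamma=\eps$. By continuity we may assume $\eps>0$. Let $\theta=\eps^{1/(q-1)}\le1$.

We first bound the Taylor coefficients. For a unit vector $v$ and $|s|\le1/\theta$, \eqref{eq:H} gives
\[
\Big\|sGv+\sum_{m=2}^ns^mA_m[v,\ldots,v]\Big\|\le|s|+\eps|s|^q\le2/\theta.
\]
The coefficients of a polynomial of degree $n$ are bounded by $C$ times its maximum on $[-1,1]$. Rescaling and polarization then give $\|A_m\|\le C\theta^{m-1}\le C\theta$ for $2\le m\le n$.

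Write $Q(y)=\sum_{m=2}^nA_m[y,\ldots,y]$ and $\ell_j=G^jy_0$. We have $\|y_j\|\le\sigma^j$ and
\begin{equation}\label{eq:duh}
y=\ell+\mathcal J\big(Q(y)+e\big),\qquad \|e_j\|\le\eps\sigma^{qj}.
\end{equation}
By Lemma~\ref{l:atoms}(a), $\|\ell\|_\Sigma\le k+1$. We claim that for $\alpha=1,2,\ldots,n$ and for $\alpha=q$ there is a decomposition
\begin{equation}\label{eq:ind}
y=\ell+u+v,\qquad \|u\|_\Sigma\le N^C\theta,\qquad \|v\|_{K_{\sigma^\alpha}}\le N^C\theta^{\alpha-1}.
\end{equation}
For $\alpha=1$, take $u=0$ and use Lemma~\ref{l:atoms}(b). Now assume \eqref{eq:ind}, and let $\alpha'=\min\{\alpha+1,q\}$ and $b=\ell+u$, so that $\|b\|_\Sigma\le N^C$. By \eqref{eq:duh}, $y=\ell+u'+v'$ with
\[
u'=\mathcal JQ(b),\qquad v'=\mathcal J\big(Q(b+v)-Q(b)+e\big).
\]
Parts (d) and (c) of the lemma give $\|u'\|_\Sigma\le N^C\theta$. Every term of $Q(b+v)-Q(b)$ contains one map $A_m$ and at least one argument $v$, so (d) gives
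\[
\|Q(b+v)-Q(b)\|_{K_{\sigma^{\alpha+1}}}\le N^C\theta^{\alpha}\le N^C\theta^{\alpha'-1}.
\]
Moreover $K_{\sigma^{\alpha+1}}\subset K_{\sigma^{\alpha'}}$ and $\|e_j\|\le\theta^{\alpha'-1}\sigma^{\alpha'j}$. Parts (b) and (c) now yield \eqref{eq:ind} for $\alpha'$. There are $n$ such steps, so the constants depend only on $q$.

Taking $\alpha=q$, we obtain for some $C_1=C_1(q)$
\[
\|p\bullet y\|\le|p|_\Sigma+N^{C_1}\theta|p|_\Sigma+N^{C_1}\eps|p|_K.
\]
The middle term is absent if $q\le2$, because then $Q=0$ and $u=0$. If $q>2$, either $\theta\le N^{-C_1-2}$, or $\theta=\eps\theta^{2-q}\le N^C\eps$. In all cases the right-hand side is at most $(1+N^{-2})|p|_\Sigma+N^{C-2}\eps|p|_K$, which implies the result.
\end{proof}

\subsection{Regularized Chebyshev Polynomials}\label{ss:cheb}
The next proposition estimates $S$ uniformly in all parameters. It shows that starting close to the optimum has the same effect as additional smoothness. Let $\delta=\log(1/\sigma)$.

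\begin{proposition}\label{p:S}
Let $q\ge0$, $0<\eps\le1$ and $\bar q=q+\log(1/\eps)/(k\delta)$. If $\bar q\le1$, then $S(k,\eps)=\eps\tau^k$. If $\bar q>1$, then
\[
\beta_{\bar q}^{(2-q/\bar q)k}\le S(k,\eps)\le8\sqrt{k+1}\,\beta_{\bar q}^k,
\qquad\text{and}\qquad \beta_{\bar q}\ge\sigma^{\sqrt{2\bar q-1}}.
\]
In particular, $\beta_q^k\le S(k,1)\le8\sqrt{k+1}\,\beta_q^k$ for $q>1$.
\end{proposition}
\begin{proof}
If $\bar q\le1$, the last inequality in \eqref{eq:MB} gives $S\ge\eps\tau^k$, and $p=z^k$ attains this value.

Assume $\bar q>1$, and set $\rho=\sigma^{\bar q}=\tau\eps^{1/k}$. The map $w(z)=(z+\rho)^2/(4\rho z)$ sends the complement of $K_\rho$ conformally onto the complement of $[0,a^2]$. It sends the circle $|z|=\rho$ onto $[0,1]$ and the point $1$ to $b^2$, where
\[
a=\cosh\tfrac{(\bar q-1)\delta}2,\qquad b=\cosh\tfrac{\bar q\delta}2.
\]
Let $\Gamma$ be the value at $1$ of the Green function of the complement of $K_\rho$, with pole at infinity. Then
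\begin{equation}\label{eq:pyth}
\cosh(\Gamma/2)=b/a,\qquad\text{so that}\qquad \tanh^2(\Gamma/2)=\frac{(1-\sigma)(1-\sigma^{2\bar q-1})}{(1+\sigma^{\bar q})^2}.
\end{equation}
Comparing with \eqref{eq:betaq}, we get $e^{-\Gamma}=\beta_{\bar q}$. The function $t\mapsto\log\cosh\sqrt t$ is increasing, concave and zero at the origin, hence subadditive. So \eqref{eq:pyth} implies $\Gamma^2+(\bar q-1)^2\delta^2\le\bar q^2\delta^2$, which is the bound on $\beta_{\bar q}$.

\emph{Lower bound.} Let $\omega$ be the harmonic measure of the circle $|z|=\rho$ in the complement of $K_\rho$, seen from $1$. The map $w\mapsto w/(b^2-w)$ moves $b^2$ to infinity, where harmonic measure on a segment is the arcsine law. This gives
\[
\omega=\frac2\pi\arcsin\sqrt{\frac{b^2-a^2}{a^2(b^2-1)}}\le\frac{\sinh(\Gamma/2)}{\sinh(\bar q\delta/2)}\le\frac\Gamma{\bar q\delta},
\]
where we used $\Gamma\le\bar q\delta$. The optimal $p$ satisfies $|p|\le S$ on $\Sigma$ and $|p|\le S/\eps$ on $D_\rho$. Apply the two-constants theorem \cite{Ran} to $\log|p|$ minus $k$ times the Green function. This yields
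\[
0=\log|p(1)|\le\log S+k\Gamma+\omega\log(1/\eps)\le\log S+k\Gamma\Big(1+\frac{\bar q-q}{\bar q}\Big).
\]

\emph{Upper bound.} By \eqref{eq:MB}, $\max\{|p|_\Sigma,\eps|p|_K\}\le|p|_{K_\rho}$. Consider the Laurent polynomial
\begin{equation}\label{eq:faber}
F(z)=T_k\big(2w(z)/a^2-1\big)=P(z)+P(\rho^2/z),
\end{equation}
where $P\in\reals_k[z]$ is determined by the invariance of $F$ under $z\mapsto\rho^2/z$. We have $|F|\le1$ on the circle $|z|=\rho$ and on $[\rho,\sigma]$, and $F(1)=\cosh(k\Gamma)$. By Parseval and Cauchy--Schwarz, $|P|_{D_\rho}\le\sqrt{k+1}$. Then \eqref{eq:faber} gives
\[
|P|_{K_\rho}\le2\sqrt{k+1},\qquad P(1)\ge\cosh(k\Gamma)-\sqrt{k+1}.
\]
Take $p=P/P(1)$ if $\cosh(k\Gamma)\ge2\sqrt{k+1}$, and $p=1$ otherwise. In both cases $|p|_{K_\rho}\le4\sqrt{k+1}/\cosh(k\Gamma)\le8\sqrt{k+1}\,e^{-k\Gamma}$.
\end{proof}

These bounds are sharp for $\eps=1$ and within a factor two in the exponent in general. The exact exponent is an elliptic integral, computed in Appendix~\ref{app}.

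\subsection{Lower Bounds}\label{ss:low}
If all iterates lie in a hyperplane that misses $x^*$, no scheme can tell on which side the minimizer is. Duality produces a slightly perturbed linear trajectory with this property. Let $h=N^{-3}$ and $\Sigma_h=[h,\sigma-h]$.

\begin{proposition}\label{p:dual}
Let $q\ge0$, $0\le\eta\le1$ and $0\le k'\le k$. There exist a diagonal matrix $G$ of size $k+2$ with spectrum in $\Sigma_h$, a unit vector $u$, vectors $z_0,\ldots,z_{k'}$ and a number $b\ge(1-\frac1{8N})S(k',\eta)$ such that
\[
\|z_0\|\le1,\qquad\langle u,z_j\rangle=b,\qquad\|z_{j+1}-Gz_j\|\le2\eta\tau^j,\qquad\|z_j-G^jz_0\|\le2\eta.
\]
\end{proposition}
\begin{proof}
Equip $\reals_{k'}[z]$ with the norm $\|p\|_*=\max\{|p|_{\Sigma_h},\ \eta\sum_j\tau^j|c_j|\}$, and let $b$ be its minimum under the constraint $p(1)=1$. By Markov's inequality,
\[
|p|_{\Sigma_h}\ge\big(1-2k^2h/\sigma\big)|p|_\Sigma\ge\big(1-\tfrac1{8N}\big)|p|_\Sigma.
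\]
Since also $|p|_{D_\tau}\le\sum_j\tau^j|c_j|$ and $\eta\le1$, the bound on $b$ follows.

The functional $p\mapsto b\,p(1)$ lies in the unit ball of the dual norm. This ball is the convex hull of the signed evaluations at points of $\Sigma_h$ and of the functionals $p\mapsto\eta\sum_j\xi_j\tau^jc_j$ with $|\xi_j|\le1$. Using Carath\'eodory's theorem, we find $t_1,\ldots,t_{k+2}\in\Sigma_h$ and reals $\nu_l,\xi_j$ with
\[
b=\sum_l\nu_lt_l^j+\eta\tau^j\xi_j\quad(0\le j\le k'),\qquad \sum_l|\nu_l|+\max_j|\xi_j|\le1.
\]
Write $\nu_l=u_la_l$ with $\|u\|=1$ and $\|a\|=\sum_l|\nu_l|$, by taking $|u_l|$ proportional to $\sqrt{|\nu_l|}$. Then $G=\diag(t_l)$ and $z_j=G^ja+\eta\tau^j\xi_ju$ have the four stated properties.
\end{proof}

It remains to realize such a trajectory as an exact run of the gradient method. We add one slowly decaying coordinate, which keeps the iterates apart and lets us adjust the gradient at each of them separately.

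\begin{proposition}\label{p:real}
There is $C_0=C_0(q)$ with the following property. Let $G$ be symmetric with spectrum in $\Sigma_h$, let $u$ be a unit vector, and let $z_0,\ldots,z_k$ satisfy $\|z_0\|\le1$, $\langle u,z_j\rangle=b$ and
\[
\|z_{j+1}-Gz_j\|\le N^{-C_0}\min\{\sigma^j,\eps\sigma^{qj}\}\qquad(0\le j<k).
\]
Then $\Rk\ge(1-N^{-2})\,b$.
\end{proposition}
\begin{proof}
Take $L=d_0=1$ and $M=\eps$. Define
\[
s_j=(\sigma-h)^j/N,\qquad x_j=\big(s_j,\ (1-N^{-2})z_j\big),\qquad \bar G=\diag(\sigma-h,G).
\]
Then $\|x_0\|\le1$, and $e_j=x_{j+1}-\bar Gx_j$ obeys the same bound as $z_{j+1}-Gz_j$.

Let $\rho_j=s_j/(2\kappa)$. For $i>j$ we have $s_j-s_i>s_j/\kappa\ge\rho_j+\rho_i$. So the balls of center $x_j$ and radius $\rho_j$ are disjoint, and none contains the origin. Since $(1-h/\sigma)^k\ge1/2$, we also have $\rho_j\ge\sigma^j/N^2$. Fix a smooth function $\chi$ with $\chi(0)=1$ that vanishes on $[1/2,\infty)$, and set
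\[
\phi_j(x)=\langle e_j,x-x_j\rangle\,\chi\Big(\frac{\|x-x_j\|^2}{\rho_j^2}\Big),\qquad
f(x)=\tfrac12\langle x,(\idm-\bar G)x\rangle-\sum_{j<k}\phi_j(x).
\]

We check that $f\in\mathcal F_q$. By scaling, $\|\nabla^i\phi_j\|\le C\|e_j\|\rho_j^{1-i}$ for $i\le n+2$, with $C$ independent of the dimension. For $C_0$ large enough this gives $\|\nabla^2\phi_j\|\le CN^{2-C_0}\le h$. The supports are disjoint, so $(1-\sigma)\idm\preceq\nabla^2f\preceq\idm$. Similarly,
\[
\|\nabla^{n+1}\phi_j(x)-\nabla^{n+1}\phi_j(x')\|\le\frac{C\|e_j\|}{\rho_j^{n}}\min\Big\{1,\frac{\|x-x'\|}{\rho_j}\Big\}\le CN^{2q-C_0}\eps\,\|x-x'\|^{q-n}.
\]
For given $x,x'$, at most two indices $j$ contribute. Hence $f\in\mathcal F_q$ when $C_0$ is large enough.

The minimizer of $f$ is $0$. Moreover $x_j-\nabla f(x_j)=\bar Gx_j+e_j=x_{j+1}$ for $j<k$, so the $x_j$ are the iterates of \eqref{eq:fpi}. They lie in an affine hyperplane at distance $(1-N^{-2})b$ from the origin. Let $\Pi$ be the reflection in this hyperplane. The function $f\circ\Pi$ belongs to $\mathcal F_q$ and produces the same iterates. Its minimizer $\Pi(0)$ is at distance $\|x_0\|\le1$ from $x_0$, and at distance $2(1-N^{-2})b$ from $0$. Any estimate is therefore at least $(1-N^{-2})b$ away from one of the two minimizers.
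\end{proof}

\subsection{Convergence Rate}\label{ss:rate}
We can now state the main result. For $\eps>1$, let $m$ be the smallest integer with $\eps\sigma^{(q-1)m}\le1$, or let $m=k$ if that integer exceeds $k$.

\begin{theorem}\label{th:main}
Let $q>1$. There is $C=C(q)$ such that, for all $k\ge1$, $\kappa>1$ and $N\ge4(k+1)\kappa/\sigma$,
\begin{align}
(1-1/N)\,S(k,N^{-C}\eps)&\le\Rk\le(1+1/N)\,S(k,N^{C}\eps)&&\text{if }0\le\eps\le1,\label{eq:near}\\
N^{-C}\sigma^m\beta_q^{k-m}&\le\Rk\le N^{C}\sigma^m\beta_q^{k-m}&&\text{if }\eps>1.\label{eq:far}
\end{align}
The upper bounds are achieved by linear combinations of the iterates whose weights do not depend on $f$. The lower bounds already hold in dimension $k+3$.
\end{theorem}
\begin{proof}
Let $\eps\le1$. The upper bound is Proposition~\ref{p:upper}, applied to the polynomial attaining $S(k,N^C\eps)$. For the lower bound, use Proposition~\ref{p:dual} with $k'=k$ and $\eta=N^{-C_0-1}\eps$, then Proposition~\ref{p:real}, and note that $(1-N^{-2})(1-\frac1{8N})\ge1-1/N$.

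Let $\eps>1$. If $m=k$, the point $x_k$ achieves the upper bound. Otherwise we apply Proposition~\ref{p:upper} to $x_m,\ldots,x_k$, with $d_0$ replaced by $\sigma^md_0$, and bound $S(k-m,1)$ by Proposition~\ref{p:S}.

For the lower bound, take $z_0,\ldots,z_{k-m}$ from Proposition~\ref{p:dual} with $\eta=N^{-C_0-q}$. Then $b\ge\frac\eta2S(k-m,1)\ge\frac\eta2\beta_q^{k-m}$. Delay this sequence by setting
\[
\tilde z_j=\eta\sigma^mz_{\max\{j-m,0\}},\qquad 0\le j\le k.
\]
For $j<m$ we have $\|\tilde z_{j+1}-G\tilde z_j\|\le\eta\sigma^j$, and $\sigma^j\le\eps\sigma^{qj}$ by the choice of $m$. For $m\le j<k$, the choice of $m$ gives $\sigma^{-(q-1)m}\le\eps\sigma^{1-q}$, so
\[
\|\tilde z_{j+1}-G\tilde z_j\|\le2\eta^2\sigma^{m+q(j-m)}\le2\eta^2\sigma^{1-q}\min\{\sigma^j,\eps\sigma^{qj}\}.
\]
Since $2\eta\sigma^{1-q}\le1$, Proposition~\ref{p:real} applies to $\tilde z$ and gives $\Rk\ge\frac12\eta\sigma^mb$.
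\end{proof}

The theorem has the following explicit consequences. Let $t^*=\arccosh(1+2\sigma^{q-1})$.

\begin{corollary}\label{c:rates}
Let $q>1$.
\begin{enumerate}
\item[(i)] For fixed $\kappa$ and $\eps>0$, we have $\lim_{k\to\infty}\Rk^{1/k}=\beta_q\ge\sigma^{\sqrt{2q-1}}$.
\item[(ii)] If $\eps\le N^{-C}e^{-t^*k}$, then $\Rk$ lies between $1-1/N$ and $1+1/N$ times $2\beta^k/(1+\beta^{2k})$.
\item[(iii)] If $\eps=e^{-tk}$ with $0<t<t^*$, then $\lim_{k\to\infty}\Rk^{1/k}$ exists and is strictly larger than $\beta$. Its value is given in Proposition~\ref{p:elliptic}.
\item[(iv)] If $\kappa\ge2$ and $0<\eps\le1$, then $\Rk\le1/2$ requires $k\ge\kappa/(C\log(\kappa/\eps))$.
\end{enumerate}
\end{corollary}
\begin{proof}
For $\eps\le1$, \eqref{eq:near} shows that $\Rk$ is within a factor $N^C$ of $S(k,\eps)$. Part (i) then follows from Proposition~\ref{p:S} and \eqref{eq:far}, and part (iii) from Proposition~\ref{p:elliptic}.

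For (ii), the zeros of $T_k(2z/\sigma-1)$ are positive, so its largest modulus on $K$ is attained at $-\tau$ and equals $\cosh(kt^*)$. Hence $S(k,\eta)$ equals \eqref{eq:cheb} for every $\eta\le e^{-t^*k}$.

For (iv), we may assume $k\le\kappa$ and take $N=16\kappa^2$. Apply Proposition~\ref{p:S} to $S(k,N^{-C}\eps)$. This gives $\Rk\ge\frac78\exp(-2k\delta\sqrt{2\bar q})$, where, since $\delta\le2/\kappa$,
\[
k^2\delta^2\bar q=qk^2\delta^2+k\delta\log(N^C/\eps)\le C\,(k/\kappa)\log(\kappa/\eps).\qedhere
\]
\end{proof}

For $q=2$, part (ii) sharpens the asymptotic bound of \cite[Prop.~3.9]{SAB}: the factor $\kappa$ disappears and the radius is explicit. Part (iii) shows that the exponent $t^*$ of this radius cannot be lowered. By (iv), halving the error in $O(\sqrt\kappa)$ iterations, as accelerated methods do, requires $\eps\le e^{-\Omega(\sqrt\kappa)}$.

\section{Regularized and Adaptive Schemes}\label{s:rna}
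The weights used so far depend on $\mu$. We now remove this dependence, starting with a version of RNA in which each coefficient has its own penalty. The choice $W=\sqrt\lambda\,\idm$ is the algorithm of \cite{SAB}, and the cost is the same. As in \cite{SAB}, forming the last residual uses one additional iterate.

\begin{algorithm}[H]
\caption{Weighted Regularized Nonlinear Acceleration}\label{alg}
\begin{algorithmic}[1]
\REQUIRE Iterates $x_0,\ldots,x_{k+1}$ and positive weights $w_0,\ldots,w_k$.
\STATE Set $r_j=x_{j+1}-x_j$, $R=[r_0,\ldots,r_k]$ and $W=\diag(w_j)$.
\STATE Let $\hat c$ minimize $\|Rc\|^2+\|Wc\|^2$ subject to $\ones^Tc=1$, so $\hat c$ is proportional to $(R^TR+W^2)^{-1}\ones$.
\ENSURE $\xe=\sum_{j=0}^k\hat c_jx_j$.
\end{algorithmic}
\end{algorithm}

We analyze it by comparing $\hat c$ directly with a competitor, as is done for the constrained scheme in \cite{SOAB,BTA}.

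\begin{proposition}\label{p:oracle}
Suppose $y_{j+1}=Gy_j+e_j$, with $G$ symmetric and $0\preceq G\preceq\sigma\idm$. Let $E=[e_0,\ldots,e_k]$. Then
\[
\|\xe-x^*\|\le\kappa\sqrt{1+\|EW^{-1}\|^2}\ \min_{\ones^Tc=1}\sqrt{\|Rc\|^2+\|Wc\|^2}.
\]
\end{proposition}
\begin{proof}
We have $(G-\idm)(\xe-x^*)=R\hat c-EW^{-1}W\hat c$ and $\|(G-\idm)^{-1}\|\le\kappa$. Apply the Cauchy--Schwarz inequality and the optimality of $\hat c$.
\end{proof}

\subsection{Accelerating Gradient Descent}
The nonlinear error decays along the run, and the penalty should decay with it. We may assume that no residual vanishes, since $r_j=0$ means $x_j=x^*$.

\begin{theorem}\label{th:rna}
Let $1<q\le2$ and $f\in\mathcal F_q$ with $M>0$. Run Algorithm~\ref{alg} on \eqref{eq:fpi} with
\[
w_j=\min\{\|r_j\|,\ \gamma\|r_j\|^q\},\qquad\gamma=M/L.
\]
Then, for every $\mu$ and every $d_0\ge\|x_0-x^*\|$,
\[
\|\xe-x^*\|\le N^C\,\Rk\,d_0.
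\]
Using $A\gamma$ in place of $\gamma$ multiplies this bound by at most $\max\{A,1/A\}$. In particular, any fixed positive value of $\gamma$ gives the optimal rate $\beta_q$.
\end{theorem}
\begin{proof}
Let $G=g'(x^*)$. Then $\|e_j\|\le\gamma\|y_j\|^q$ by \eqref{eq:H}, and $\|e_j\|\le\|y_j\|$ because $0\preceq g'\preceq\sigma\idm$ everywhere. Since $\|y_j\|/\kappa\le\|r_j\|\le\|y_j\|$, we obtain
\[
\|EW^{-1}\|\le\kappa^q\sqrt{k+1},\qquad w_j\le d_0\min\{\sigma^j,\eps\tau^j\}.
\]
It remains to choose a competitor in Proposition~\ref{p:oracle}.

If $\eps\le1$, take the polynomial $p$ attaining $S(k,\eps)$. By Parseval, $\|Wc\|\le d_0\eps|p|_K\le d_0S(k,\eps)$. Next, $Rc=((z-1)p)\bullet y$ and $|z-1|\le2$ on $K$. Proposition~\ref{p:upper} in degree $k+1$ thus gives $\|Rc\|\le N^Cd_0S(k,\eps)$. We conclude with \eqref{eq:near}.

If $\eps>1$ and $m<k$, take $z^mp$, where $p$ attains $S(k-m,1)$. We have $w_{m+i}\le d_0\sigma^m\tau^i$, so the same argument applied to $x_m,\ldots,x_{k+1}$ bounds both terms by $N^Cd_0\sigma^mS(k-m,1)$. If $m=k$, take $z^k$, for which both terms are at most $d_0\sigma^k$. We conclude with Proposition~\ref{p:S} and \eqref{eq:far}.

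Finally, replacing $\gamma$ by $A\gamma$ multiplies each $w_j$ by a factor between $1$ and $A$.
\end{proof}

\subsection{Arbitrary Perturbations}
Theorem~3.5 of \cite{SAB} is stated for a linear iteration with unstructured perturbations. In our notation this is the case $q=0$, where $K$ is the unit disk, and uniform weights are then the right choice. Let $\mathcal E$ be the matrix with columns $\mathcal E_j=y_j-G^jy_0$ for $0\le j\le k+1$. Let $S_\sigma(k,\alpha)$ be the minimum of $(|p|_\Sigma^2+\alpha\|c\|^2)^{1/2}$ subject to $p(1)=1$, as in \cite{SAB}.

\begin{proposition}\label{p:noise}
In the setting of Proposition~\ref{p:oracle}, with $W=\sqrt\lambda\,\idm$ and $\|y_0\|\le d_0$,
\begin{equation}\label{eq:noise}
\|\xe-x^*\|\le\kappa\Big(1+\frac{2\|\mathcal E\|}{\sqrt\lambda}\Big)^2S_\sigma\big(k,\lambda/d_0^2\big)\,d_0.
\end{equation}
Suppose only that $\|\mathcal E_j\|\le\eps d_0$ for all $j$, with $0<\eps\le1$, and define $S$ with $q=0$. Then $\lambda=\eps^2d_0^2$ gives an error of at most $N^CS(k,\eps)d_0$. Conversely, every map of $x_0,\ldots,x_k$ has worst-case error at least $\frac14S(k,\eps)d_0$.
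\end{proposition}
\begin{proof}
Since $e_j=\mathcal E_{j+1}-G\mathcal E_j$, we have $\|E\|\le2\|\mathcal E\|$. Since $r_j=(G-\idm)G^jy_0+\mathcal E_{j+1}-\mathcal E_j$, we have $\|Rc\|\le d_0|p|_\Sigma+2\|\mathcal E\|\|c\|$. Proposition~\ref{p:oracle} now gives \eqref{eq:noise}.

The second claim follows from $\|\mathcal E\|\le\sqrt{k+2}\,\eps d_0$ and from $\|c\|\le|p|_K$, which implies $S_\sigma(k,\eps^2)\le\sqrt2\,S(k,\eps)$. For the last claim, take $d_0=1$ and the sequence $z_j$ of Proposition~\ref{p:dual} with $k'=k$ and $\eta=\eps/2$. It is admissible with $x^*=0$, and also with the reflected data $x^*=2bu$ and $(\idm-2uu^T)G(\idm-2uu^T)$. So the worst-case error is at least $b\ge\frac14S(k,\eps)$.
\end{proof}

Compared with \cite[Thm.~3.5]{SAB}, the bound \eqref{eq:noise} has no additive term and no factor $\lambda^{-3}$. It is optimal up to a polynomial factor, and Proposition~\ref{p:S} makes it explicit.

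\subsection{Adaptive Regularization}
For general $q$ we use the idea of a grid search on objective values from \cite{SAB}. Given $k\ge4$, let $i=\lfloor\sqrt k\rfloor$ and consider the fewer than $k$ pairs
\[
(s,q')\in\Big\{\frac1i,\frac2i,\ldots,\frac{i-1}i\Big\}\times\Big\{1+\frac1{\sqrt i},1+\frac2{\sqrt i},\ldots,1+\frac i{\sqrt i}\Big\}.
\]
For each pair, build the polynomial $p$ from \eqref{eq:faber} in degree $k-i$, with $(s,q',1)$ in place of $(\sigma,q,\eps)$, and use it to combine $x_i,\ldots,x_k$. Let $\hat x_k$ be the candidate with the smallest value of $f$. This procedure needs no further gradients and none of $\mu,M,q,d_0$.

\begin{corollary}\label{c:global}
Let $\mu\idm\preceq\nabla^2f\preceq L\idm$, and let $x_0$ be arbitrary. If $\nabla f$ has H\"older order $q$ near $x^*$, then $\limsup_k\|\hat x_k-x^*\|^{1/k}\le\beta_q$. If $f$ is $C^\infty$ near $x^*$, then
\[
\limsup_{k\to\infty}\|\hat x_k-x^*\|^{1/k}\le\beta=\frac{\sqrt\kappa-1}{\sqrt\kappa+1}.
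\]
\end{corollary}
\begin{proof}
Assumption \eqref{eq:H} holds with some finite $\gamma$, so $\gamma\|y_i\|^{q-1}\le1$ for large $k$. For large $k$ we can also pick a grid pair with $s\ge\sigma$ and $q'\le q$, converging to $(\sigma,q)$. Then $K\subset[0,s]\cup D_{s^{q'}}$. By Proposition~\ref{p:upper} and the proof of Proposition~\ref{p:S}, this candidate has error at most $N^C\|y_0\|\,\beta_{q'}(s)^{k-i}$, where $\beta_{q'}(s)$ is \eqref{eq:betaq} evaluated at $(s,q')$. Selecting by objective value loses at most a factor $\sqrt\kappa$ in distance. The first claim follows from the continuity of \eqref{eq:betaq}, and the second by letting $q\to\infty$.
\end{proof}

\section{Conclusion and Perspectives}
The accuracy of extrapolation is governed by a Chebyshev problem on a disk with a segment attached. The segment carries the spectrum of the Jacobian and all products of its eigenvalues, and the disk carries the Taylor remainder. This gives the optimal exponent for every order of smoothness and every initial distance.

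Some questions remain open. Our bounds leave a factor $N^C$, inside the argument of $S$ when $\eps\le1$, and we made no attempt to optimize $C$. We obtain a least-squares scheme only for $q\le2$, and the adaptive scheme for larger $q$ uses function values. The rates assume exact arithmetic, since rounding errors act as the perturbations of Proposition~\ref{p:noise}. Finally, the lower bounds concern a single extrapolation of a gradient run in dimension at least $k+3$. They apply to each cycle of a restarted scheme, but do not limit the total gain from restarting or from feeding extrapolated points back into the iteration.

\begin{thebibliography}{99}
\bibitem{And} D.~G. Anderson, Iterative procedures for nonlinear integral equations, \emph{J. ACM} 12 (1965).
\bibitem{BTA} M.~Barr\'e, A.~Taylor and A.~d'Aspremont, Convergence of constrained Anderson acceleration, arXiv:2010.15482 (2020).
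\bibitem{DT} L.~Demanet and A.~Townsend, Stable extrapolation of analytic functions, arXiv:1605.09601 (2016).
\bibitem{ENV} M.~Eiermann, W.~Niethammer and R.~S. Varga, A study of semiiterative methods for nonsymmetric systems of linear equations, \emph{Numer. Math.} 47 (1985).
\bibitem{EPRX} C.~Evans, S.~Pollock, L.~Rebholz and M.~Xiao, A proof that Anderson acceleration improves the convergence rate in linearly converging fixed-point methods (but not in those converging quadratically), \emph{SIAM J. Numer. Anal.} 58 (2020).
\bibitem{GV} G.~H. Golub and R.~S. Varga, Chebyshev semi-iterative methods, successive overrelaxation iterative methods, and second order Richardson iterative methods, \emph{Numer. Math.} 3 (1961).
\bibitem{LZ} G.~Lerman and T.~Zhang, When windowed Anderson acceleration converges faster, arXiv:2610.30073 (2026).
\bibitem{LG} A.~Luner and B.~Grimmer, On averaging and extrapolation for gradient descent, arXiv:2402.12493 (2024).
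\bibitem{MR} C.~A. Micchelli and T.~J. Rivlin, A survey of optimal recovery, in \emph{Optimal Estimation in Approximation Theory}, Plenum, 1977.
\bibitem{Nem} A.~S. Nemirovsky, Information-based complexity of linear operator equations, \emph{J. Complexity} 8 (1992).
\bibitem{QLS} T.~Quartz, J.~Liu and H.~De Sterck, On the global convergence of Anderson acceleration, arXiv:2612.02735 (2026).
\bibitem{Ran} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.
\bibitem{ST} E.~B. Saff and V.~Totik, \emph{Logarithmic Potentials with External Fields}, Springer, 1997.
\bibitem{SAB} D.~Scieur, A.~d'Aspremont and F.~Bach, Regularized nonlinear acceleration, arXiv:1606.04133 (2016).
\bibitem{SAB17} D.~Scieur, A.~d'Aspremont and F.~Bach, Nonlinear acceleration of stochastic algorithms, arXiv:1706.07270 (2017).
\bibitem{SOAB} D.~Scieur, E.~Oyallon, A.~d'Aspremont and F.~Bach, Online regularized nonlinear acceleration, arXiv:1805.09639 (2018).
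\bibitem{TK} A.~Toth and C.~T. Kelley, Convergence analysis for Anderson acceleration, \emph{SIAM J. Numer. Anal.} 53 (2015).
\end{thebibliography}

\appendix
\section{The Exact Exponent at Intermediate Distances}\label{app}
Fix $q>1$ and $\sigma$. For a parameter $\vartheta>0$, let
\[
\zeta(z)=\frac{z-\tau}{z+\tau},\qquad \xi(z)=\frac{\zeta(z)}{\sqrt{\zeta(z)^2+\vartheta^2}},\qquad a=\xi(\sigma),\quad b=\xi(1),\quad c=\xi(\infty),
\]
so that $0<a<b<c<1$ and $\xi(0)=-c$. Define
\[
\psi(s)=\frac{\sqrt{2c(c-a)(1-c^2)}}{(c-s)\sqrt{(s+c)(s-a)(1-s^2)}},\qquad t(\vartheta)=\int_{-1}^{-c}|\psi(s)|\,ds,\qquad\Phi(\vartheta)=\int_a^b\psi(s)\,ds.
\]

\begin{proposition}\label{p:elliptic}
The range of $t(\vartheta)$ is the interval $(0,t^*)$, and
\[
\lim_{k\to\infty}S\big(k,e^{-kt(\vartheta)}\big)^{1/k}=e^{-\Phi(\vartheta)}>\beta.
\]
\end{proposition}
\begin{proof}
Write $t=t(\vartheta)$. Let $A$ be the arc of the circle $|z|=\tau$ on which $|\zeta|\ge\vartheta$. The function $\xi$ maps the complement of $A$ in the Riemann sphere conformally onto the plane slit along the real rays $|s|\ge1$. It sends the two sides of a point of $A$ to opposite points $\pm s$. Extend $\psi$ analytically from $(a,c)$ to the upper half-plane, and set
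\[
u(z)=\operatorname{Re}\int_a^{\xi(z)}\psi(s)\,ds\quad\text{for }\operatorname{Im}z\ge0,\qquad u(\bar z)=u(z).
\]

\emph{Properties of $u$.} On $(-1,-c)$, $(a,c)$ and $(c,1)$ the function $\psi$ is real, so $u$ is harmonic outside $\Sigma\cup A$. The pole of $\psi$ at $c$ has residue $-1$, so $u(z)=\log|z|+O(1)$ at infinity. On the rest of the real line,
\[
\psi=-i|\psi|\ \text{ on }(-c,a)\cup(1,\infty),\qquad \psi=i|\psi|\ \text{ on }(-\infty,-1).
\]
Moreover $\psi<0$ on $(-1,-c)$ and $\psi(s)=O(|s|^{-3})$ at infinity. Hence $u$ is continuous, with $u=0$ on $\Sigma$, $u=t$ on $A$ and $u(1)=\Phi(\vartheta)$.

The sum of the two normal derivatives of $u$ is positive across $\Sigma$. Across $A$ it equals $(|\psi(s)|-|\psi(-s)|)\,|\xi'|$ with $s>1$, which is positive because
\[
\frac{|\psi(s)|^2}{|\psi(-s)|^2}=\frac{(s+c)(s+a)}{(s-c)(s-a)}>1.
\]
Thus $u$ is subharmonic on $\mathbb C$. The remainder of the upper half of the circle $|z|=\tau$ corresponds to $\xi=iv$ with $v>0$. There
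\[
\arg\psi(iv)=\tfrac12\big(\arctan(v/c)+\arctan(v/a)-\pi\big)\in(-\pi/2,0),
\]
so $u$ increases with $v$, from $0$ to $t$. By the maximum principle, $u\le t$ on $K$.

\emph{The limit.} Let $p$ attain $S=S(k,e^{-kt})$. The function $\log|p|-ku$ is at most $\log S$ on $\Sigma\cup A$, and it is subharmonic and bounded above outside this set. Evaluating at $1$ gives $S\ge e^{-k\Phi(\vartheta)}$.

Conversely, $u(z)=u_0+\int\log|z-z'|\,d\nu(z')$ for a constant $u_0$ and a probability measure $\nu$ on $\Sigma\cup A$. Take monic polynomials $p_k$ of degree $k$, with zeros in $\Sigma\cup A$, whose normalized zero counting measures converge weakly to $\nu$. Then $\frac1k\log|p_k(1)|\to u(1)-u_0$. By the principle of descent \cite{ST}, $\limsup\frac1k\log|p_k(z_k)|\le u(z)-u_0$ whenever $z_k\to z$. Since $u=0$ on $\Sigma$ and $u\le t$ on $K$, the polynomials $p_k/p_k(1)$ satisfy
\[
\limsup_k\ \max\big\{|p_k/p_k(1)|_\Sigma,\ e^{-kt}|p_k/p_k(1)|_K\big\}^{1/k}\le e^{-\Phi(\vartheta)}.
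\]
Taking real parts of the coefficients increases neither maximum, because $\Sigma$ and $K$ are symmetric under conjugation. This proves the limit.

\emph{The range.} Let $V$ be the Green function of the complement of $\Sigma$, with pole at infinity. Then $V(1)=\log(1/\beta)$ and $V(-\tau)=t^*$. The difference $V-u$ is bounded, vanishes on $\Sigma$, and is superharmonic but not harmonic outside $\Sigma$. It is therefore positive there, which gives $\Phi(\vartheta)<\log(1/\beta)$ and $t<t^*$.

The function $t(\vartheta)$ is continuous. As $\vartheta\to0$, the numerator of $\psi$ tends to $0$ while the integral of the remaining factor over $(-1,-c)$ stays bounded, so $t\to0$. As $\vartheta\to\infty$, we have $c\to0$ and $a/c\to\alpha=\zeta(\sigma)$. Substituting $s=-cv$ and using Fatou's lemma, then setting $x=\tau(v-1)/(v+1)$, we get
\[
\liminf_{\vartheta\to\infty}t(\vartheta)\ge\int_1^\infty\frac{\sqrt{2(1-\alpha)}\,dv}{(1+v)\sqrt{(v-1)(v+\alpha)}}=\int_0^\tau\frac{dx}{\sqrt{x(x+\sigma)}}=t^*.
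\]
Hence $t(\vartheta)$ takes every value in $(0,t^*)$.
\end{proof}

\end{document}
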